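\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\LARGE\bf Anyons and the instability of the\\[4pt] quantum Yang--Baxter equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Every unitary anyon model is shown to give unitary matrices that solve the quantum Yang--Baxter equation on all but an arbitrarily small fraction of the three-particle states, and whose traces approach the link invariant of the model. For the Fibonacci anyon, and for all Jones anyons of non-integer index, no exact unitary solution of any dimension comes close to these matrices. The equation is therefore not stable, uniformly in the dimension, in the normalized Hilbert--Schmidt norm or in the rank metric. A winding number gives the same conclusion for the operator norm.
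\end{abstract}

\bigskip

The quantum Yang--Baxter equation (YBE)
\begin{equation}
\mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12}
\label{ybe}
\end{equation}
expresses the consistency of factorized scattering \cite{Yang}, underlies the solvable lattice models \cite{Baxter}, and produces representations of the braid groups. If $\mathcal R$ acts on $V\otimes V$ and $P$ is the flip, then (\ref{ybe}) is equivalent to
\begin{equation}
R_1R_2R_1=R_2R_1R_2,\qquad R=P\mathcal R,
\label{braid}
\end{equation}
where $R_i$ denotes $R$ acting on the factors $i,i+1$ of a tensor power of $V$. Hereafter $V$ is a Hilbert space of finite dimension $N$, and a {\em unitary solution} is a unitary $R$ that satisfies (\ref{braid}).

Matrix solutions are usually obtained by evaluating a universal $R$-matrix in finite dimensional representations. Ballesteros and Herranz \cite{BH} did this for the Jordanian deformation of $sl(2,\mathbb R)$, and proposed a search for further solutions along these lines. When unitarity is required, however, some of the most interesting braid representations are out of reach. The standard deformation at a root of unity gives the unitary Jones representations, of index $4\cos^2(\pi/\ell)$. They act on spaces of paths rather than on tensor powers, and for $\ell=5$ they are universal for quantum computation \cite{FLW}. Rowell and Wang \cite{RW} proved that they can be realized by a unitary solution only when the index is an integer. Weaker notions of localization were studied in \cite{GHR}, and recent classification results can be found in \cite{Lechner,GR}.

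These results concern exact solutions, and it is natural to ask whether they survive a small error. Let $\tau$ be the normalized trace and $\|x\|_2=\tau(x^*x)^{1/2}$. We call the YBE {\em stable} if for every $\varepsilon>0$ there is $\eta>0$, independent of $N$, such that every unitary $R$ with
\begin{equation}
\|R_1R_2R_1-R_2R_1R_2\|_2<\eta
\end{equation}
lies within $\varepsilon$ of a unitary solution. For a fixed $N$ this holds by compactness. We know of no earlier treatment of the uniform question; a probability measuring the failure of the set-theoretic equation was introduced in \cite{FTT}.

This letter answers the question in the negative. We show that the obstruction of Rowell and Wang disappears for almost solutions, which realize {\em every} anyon. For exact solutions the same obstruction becomes a gap that does not depend on the dimension.

Let $\mathcal C$ be a unitary braided fusion category (see \cite{EGNO} for fusion categories). We write $\sigma_{Z,Z'}$ for its unitary braiding, $\Tr$ for its positive trace, $d_Z=\Tr\,1_Z$, and $a,b,c$ for its simple objects. Fix a non-zero object $X$ and put $d=d_X$. The braiding gives representations $\rho_X$ of the braid groups $B_n$ in $\End(X^{\otimes n})$, with normalized character
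\begin{equation}
\chi_X(w)=d^{-n}\,\Tr\,\rho_X(w),\qquad w\in B_n .
\end{equation}
Up to the factor $d^{-n}$, this is the framed link invariant of the closure of $w$. If $w$ is a word in the generators $\sigma_i^{\pm1}$ of $B_n$ and $R$ is any unitary on $V\otimes V$, we denote by $w(R)$ the operator on $V^{\otimes n}$ obtained by replacing $\sigma_i$ with $R_i$.

Consider the Hilbert spaces $H(a,Z,b)=\mathrm{Hom}(b,a\otimes Z)$, on which $\End(Z)$ acts by a $*$-representation. We shall use three standard facts:
\begin{align}
&H(a,Z\otimes Z',b)\cong\bigoplus_c H(a,Z,c)\otimes H(c,Z',b),\label{path}\\
&\sum_b d_b\,\tr\big(\varphi\,|\,H(a,Z,b)\big)=d_a\Tr\,\varphi\qquad(\varphi\in\End Z),\label{trace}\\
&\sum_c d_c\dim H(a,c,b)=d_ad_b .\label{reg}
\end{align}
The isomorphism (\ref{path}) is unitary and associative, and endomorphisms of $Z$ and of $Z'$ act on the corresponding factors.

In the path model (\ref{path}) two adjacent strands share a label, and this prevents a tensor product structure. The key step is to put a large spectator strand between them. By (\ref{reg}), its state space can be made to factorize almost exactly. For an integer $M\ge1$ set
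\begin{equation}
m_a=\lceil Md_a\rceil,\qquad Y=\bigoplus_c c^{\,\oplus\lfloor M^2d_c\rfloor}.
\end{equation}
By (\ref{reg}), $\dim H(a,Y,b)$ lies between $M^2d_ad_b-O(1)$ and $M^2d_ad_b$. Hence there is a constant $K_0$, depending only on $\mathcal C$, with
\begin{equation}
(1-K_0/M)\,m_am_b\le\dim H(a,Y,b)\le m_am_b .
\label{almost}
\end{equation}
Choose isometries $j_{ab}:H(a,Y,b)\to\C^{m_a}\otimes\C^{m_b}$, and define
\begin{equation}
V=\bigoplus_{a,b}\C^{m_a}\otimes H(a,X,b)\otimes\C^{m_b}.
\end{equation}
The space $V^{\otimes n}$ is the sum, over all labels, of the spaces
\begin{equation}
\C^{m_{a_1}}\otimes H(a_1,X,b_1)\otimes\big[\C^{m_{b_1}}\otimes\C^{m_{a_2}}\big]\otimes\cdots\otimes H(a_n,X,b_n)\otimes\C^{m_{b_n}} .
\label{summand}
\end{equation}
Let $Z_n=X\otimes Y\otimes X\otimes\cdots\otimes Y\otimes X$, with $n$ copies of $X$. Inserting $j_{b_ia_{i+1}}$ in each of the $n-1$ brackets and using (\ref{path}), we obtain an isometry
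\begin{equation}
J_n:\ W_n=\bigoplus_{a,b}\C^{m_a}\otimes H(a,Z_n,b)\otimes\C^{m_b}\longrightarrow V^{\otimes n}.
\end{equation}
The algebra $\End(Z_n)$ acts on $W_n$. The two copies of $X$ in $Z_2$ are exchanged, over the spectator, by the unitary
\begin{equation}
s=(1_X\otimes\sigma_{X,Y})(\sigma_{X,X}\otimes1_Y)(1_X\otimes\sigma_{X,Y})^{-1}.
\end{equation}
Our candidate is the following unitary operator on $V\otimes V$:
\begin{equation}
R^{(M)}=J_2\,s\,J_2^*+(1-J_2J_2^*).
\label{RM}
\end{equation}

We can now state the main result.

\medskip\noindent
{\bf Theorem.}
{\em
{\rm (i)} There is a constant $K$, depending only on $\mathcal C$, such that the following holds for all $M$ and $n$. The subspace $J_nW_n\subset V^{\otimes n}$ has codimension at most $(Kn/M)N^n$. It is invariant under the operators $R^{(M)}_i$, which satisfy the braid relations exactly on it. For every word $w$ on $n$ strands, whatever its length,
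\begin{equation}
\big|\tau\big(w(R^{(M)})\big)-\chi_X(w)\big|\le Kn/M .
\label{conv}
\end{equation}

{\rm (ii)} Suppose that $X$ is simple, that $X\otimes X\cong\mathbf 1\oplus X'$ with $X'$ simple, that $d<2$, and that $d^2$ is not an integer. Then there is $\delta>0$ such that every unitary solution $R$, of any dimension, satisfies
\begin{equation}
\max_{w\in\{\sigma_1,\ \sigma_1^2,\ \sigma_1\sigma_2^{-1}\}}\big|\tau(w(R))-\chi_X(w)\big|\ge\delta .
\label{gap}
\end{equation}

{\rm (iii)} The YBE is not stable. More precisely, let $X$ be as in {\rm (ii)}. Then the difference of the two sides of {\rm (\ref{braid})} for $R^{(M)}$ has rank at most $(3K/M)N^3$ and $\|\cdot\|_2$-norm at most $2(3K/M)^{1/2}$. Nevertheless, for large $M$, every unitary solution $R$ on the same space satisfies
\begin{equation}
\|R^{(M)}-R\|_2\ge\delta/4,\qquad \mathrm{rank}\,(R^{(M)}-R)\ge\delta^2N^2/64 .
\end{equation}
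}

\medskip
The hypotheses of (ii) hold for the Fibonacci anyon. They also hold for the spin $\frac12$ anyon of $SU(2)$ at level $\ell-2$, where $d=2\cos(\pi/\ell)$, for all $\ell\ge5$ with $\ell\ne6$. The values $\ell=4,6$ are those for which exact unitary solutions are known \cite{RW}.

\medskip\noindent
{\sl Proof}. We start with (i). By (\ref{almost}), the image of $J_n$ fills a fraction at least $1-(n-1)K_0/M$ of each summand (\ref{summand}). This gives the bound on the codimension.

Let $s_i\in\End(Z_n)$ be $s$ acting on the $i$th and $(i+1)$th copies of $X$ and on the copy of $Y$ between them. The operator $R_i^{(M)}$ preserves the labels $a_i$ and $b_{i+1}$, and it acts trivially on the factors $\C^{m_{a_i}}$ and $\C^{m_{b_{i+1}}}$ of (\ref{summand}). It therefore does not interfere with the isometries inserted in the other brackets. On the image of the $i$th isometry it is the action of $s$ on $H(a_i,Z_2,b_{i+1})$. Thus
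\begin{equation}
R^{(M)}_iJ_n=J_ns_i .
\label{inter}
\end{equation}

Let $\gamma:X^{\otimes n}\otimes Y^{\otimes(n-1)}\to Z_n$ be the product of braidings $\sigma_{X,Y}$ that moves the copies of $Y$ to their places. In the braid diagram of $\gamma^{-1}s_i\gamma$ all the $X$-strands lie in front of all the $Y$-strands. The $Y$-strands do not cross each other, and the $X$-strands form the braid $\sigma_i$. Consequently
\begin{equation}
s_i=\gamma\,\big(\rho_X(\sigma_i)\otimes1\big)\,\gamma^{-1}.
\label{conj}
\end{equation}
So the $s_i$ satisfy the braid relations, and by (\ref{inter}) the same is true of the $R_i^{(M)}$ on $J_nW_n$. Moreover, the corresponding word $w(s)$ in the $s_i$ has $\Tr\,w(s)=d_{Z_n}\chi_X(w)$.

Put $D=\sum_ad_a^2$. Since $m_am_b=M^2d_ad_b\,(1+O(1/M))$ and $w(s)$ is unitary, (\ref{trace}) yields
\begin{equation}
\tr\big(w(s)\,|\,W_n\big)=M^2D\,d_{Z_n}\,\chi_X(w)+O(1/M)\dim W_n .
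\end{equation}
The implied constant depends only on $\mathcal C$. Comparing with the empty word and using $|\chi_X(w)|\le1$, we see that the normalized trace of $w(s)$ on $W_n$ is $\chi_X(w)+O(1/M)$. The orthogonal complement of $J_nW_n$ is invariant, and its contribution to the trace is at most its dimension. This proves (\ref{conv}).

\medskip
For (ii) we first establish three properties of an arbitrary unitary solution $R$. Let $E$ denote the normalized partial trace over the last tensor factor, and put $T=E(R)\in\End V$. Consider the unital $*$-algebra
\begin{equation}
\mathcal A=\{x\in\End V:\ R(x\otimes1)=(1\otimes x)R,\quad R(1\otimes x)=(x\otimes1)R\}.
\end{equation}

\smallskip
(a) {\em For every polynomial $g$ we have $E(g(R))\in\mathcal A$. Moreover,}
\begin{equation}
\|T-\tau(R)\|_2^2=\tau(R_1R_2^{-1})-|\tau(R)|^2 .
\label{var}
\end{equation}

Partial traces of unitary solutions were studied by Conti and Lechner \cite{CL}, and (a) is in substance due to them. Here is a direct argument. Put $y=E(g(R))$. Equation (\ref{braid}) implies $R_2\,g(R_1)\,R_2^*=R_1^*\,g(R_2)\,R_1$. Trace out the second and third factors. On the left the conjugation by $R_2$ disappears, so
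\begin{equation}
y=E\big(R^*(1\otimes y)R\big).
\end{equation}
The map $x\mapsto E(x)\otimes1$ is an orthogonal projection for $\|\cdot\|_2$, and $R^*(1\otimes y)R$ has the same norm as $y\otimes1$. Hence $R^*(1\otimes y)R=y\otimes1$. The operator $R^*$ is also a unitary solution, and $g(R)$ is a polynomial in $R^*$. The same argument applied to $R^*$ gives the other relation, so $y\in\mathcal A$. In particular $T,T^*\in\mathcal A$, and
\begin{equation}
\tau(R_1R_2^{-1})=\tau\big(R(1\otimes T^*)\big)=\tau\big((T^*\otimes1)R\big)=\tau(T^*T).
\end{equation}
Since $\tau(T)=\tau(R)$, we obtain (\ref{var}).

\smallskip
(b) {\em Let $p$ be a minimal projection of $\mathcal A$, and write $pTp=tp$ with $t\in\C$. Then $R$ restricts to a unitary solution on $pV\otimes pV$, whose normalized partial trace is the scalar $t/\tau(p)$. In particular $|t|\le\tau(p)$.}

Indeed, the relations that define $\mathcal A$ show that $p\otimes p$ commutes with $R$. They also give
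\begin{equation}
E\big(R(p\otimes p)\big)=E\big((p\otimes1)R(p\otimes1)\big)=tp .
\end{equation}
Normalizing the trace on $pV$ divides this by $\tau(p)$. Finally, the normalized partial trace of a unitary is a contraction.

\smallskip
(c) {\em Suppose that $T$ is a scalar $z$, and let $\mathcal B_n$ be the $*$-algebra generated by $R_1,\dots,R_{n-1}$ on $V^{\otimes n}$. Then every non-zero projection $f\in\mathcal B_n$ satisfies}
\begin{equation}
\tau(f)\ge|z|^n .
\label{lower}
\end{equation}

This is a form of the statement that statistical dimensions are at least one \cite{DHR,FRS}. Let $C_{m,n}$ be the operator of the positive braid that exchanges a block of $m$ strands with a block of $n$ strands. Write $1_n$ for the identity on $V^{\otimes n}$. We claim that
\begin{equation}
E^n(C_{n,n})=z^nD_n ,
\label{twist}
\end{equation}
where $D_n\in\mathcal B_n$ is the image of the full twist, a central unitary. For $n=1$ this is the hypothesis. In general,
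\begin{equation}
C_{n+1,n+1}=(1_n\otimes C_{n,1}\otimes1)(C_{n,n}\otimes R)(1_n\otimes C_{1,n}\otimes1).
\end{equation}
Only the displayed $R$ acts on the last factor. Tracing that factor out, and then using the braid relation for three blocks, we get
\begin{align}
E(C_{n+1,n+1})&=z\,(1_n\otimes C_{n,1})(C_{n,n}\otimes1)(1_n\otimes C_{1,n})\nonumber\\
&=z\,(C_{1,n}\otimes1_n)(1\otimes C_{n,n})(C_{n,1}\otimes1_n).
\end{align}
By induction, tracing out $n$ more factors gives $z^{n+1}C_{1,n}(1\otimes D_n)C_{n,1}$, which is $z^{n+1}D_{n+1}$. This proves (\ref{twist}).

To prove (\ref{lower}) we may assume that $f$ is minimal, so that $fD_n$ is $f$ times a phase. Put $C=C_{n,n}$. Braids slide through a block crossing, so $C(f\otimes1_n)=(1_n\otimes f)C$ and $C(1_n\otimes f)=(f\otimes1_n)C$. Therefore
\begin{equation}
\tau\big(C(f\otimes f)\big)=\tau\big((1_n\otimes f)C(1_n\otimes f)\big)=\tau\big((f\otimes1_n)C\big)=z^n\tau(fD_n).
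\end{equation}
The left-hand side has modulus at most $\tau(f)^2$, and the right-hand side has modulus $|z|^n\tau(f)$. This gives (\ref{lower}).

\medskip
Now let $X$ be as in (ii). The partial trace of $\sigma_{X,X}^{\pm1}$ in $\mathcal C$ is $\theta^{\pm1}$, where the twist $\theta$ is a phase. Hence
\begin{equation}
\chi_X(\sigma_1)=z:=\theta/d,\qquad\chi_X(\sigma_1\sigma_2^{-1})=|z|^2,\qquad \tfrac12<|z|<1 .
\label{values}
\end{equation}
The braiding $\sigma_{X,X}$ has an eigenvalue $\mu$ on $\mathbf 1$ and an eigenvalue $\mu'$ on $X'$, with weights $d^{-2}$ and $1-d^{-2}$. Since $|z|<1$, we have $\mu\ne\mu'$.

Suppose that (\ref{gap}) fails for every $\delta>0$. Then there is a sequence of unitary solutions whose three traces converge to those of $\chi_X$. We omit the index of the sequence from the notation. By (\ref{var}) and (\ref{values}), $\|T-z\|_2\to0$.

Write $1=\sum_jp_j$ with $p_j$ minimal in $\mathcal A$, and let $p_jTp_j=t_jp_j$. The map $x\mapsto\sum_jp_jxp_j$ is a contraction for $\|\cdot\|_2$, so
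\begin{equation}
\sum_j\tau(p_j)\,|t_j-z|^2\le\|T-z\|_2^2\longrightarrow0 .
\end{equation}
If $\tau(p_j)\le\frac12$, then (b) gives $|t_j-z|\ge|z|-\frac12>0$. The total trace of these projections therefore tends to zero. At most one $p_j$ has trace greater than $\frac12$, and its trace must tend to $1$. Restricting $R$ to the range of this projection does not change the limits of the three traces.

By (b), we may thus assume that $T$ is a scalar $z'$, with $z'\to z$. As soon as $|z'|>\frac12$, property (b) shows that every minimal projection of the algebra $\mathcal A$ of the restricted solution has trace greater than $\frac12$. Hence $\mathcal A=\C$, and by (a)
\begin{equation}
E(g(R))=\tau(g(R))\,1\qquad\text{for every polynomial }g .
\label{markov}
\end{equation}

The number $\|(R-\mu)(R-\mu')\|_2^2$ is a fixed linear combination of $1$, $\tau(R)$, $\tau(R^2)$ and their conjugates. It therefore tends to its value for $\chi_X$, which is zero. Every weak limit of the spectral distributions of $R$ is then supported on $\{\mu,\mu'\}$ and has mean $z$, so it gives $\mu$ the weight $d^{-2}$. Let $e$ be the spectral projection of $R$ for the set $\{\lambda:|\lambda-\mu|<|\mu-\mu'|/2\}$. We have shown that
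\begin{equation}
\kappa:=\tau(e)\longrightarrow d^{-2}.
\end{equation}
Note that $\kappa$ is {\em rational}, since it is the rank of $e$ divided by the dimension of the space.

Since $d<2$ we have $d^{-2}<2|z|^3$, and so eventually $\kappa<2|z'|^3$. By (c), neither $e_1=e\otimes1$ nor $e_2=1\otimes e$ is a sum of two non-zero projections of $\mathcal B_3$. Both are therefore minimal, so $e_1e_2e_1\in\C e_1$ and $e_2e_1e_2\in\C e_2$. By (\ref{markov}), $\tau(e_1e_2)=\kappa^2$, which determines the two scalars. The translates $e_i$ of $e$ thus satisfy the Temperley--Lieb relations {\em exactly}:
\begin{equation}
e_ie_{i\pm1}e_i=\kappa\,e_i,\qquad e_ie_j=e_je_i\quad(|i-j|\ge2).
\label{TL}
\end{equation}

By the theorem of Jones and Wenzl \cite{Jones,Wenzl}, an infinite sequence of non-zero orthogonal projections satisfying (\ref{TL}) with $\kappa>0$ exists only if $\kappa^{-1}\ge4$ or $\kappa^{-1}=4\cos^2(\pi/m)$ for an integer $m\ge3$. Here $\kappa^{-1}\to d^2<4$, so eventually the second case holds. Then $\kappa^{-1}$ is a rational algebraic integer, that is, an integer. Its limit $d^2$ is also an integer, contrary to the hypothesis. This proves (ii).

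\medskip
Finally, for $R^{(M)}$ the difference of the two sides of (\ref{braid}) vanishes on $J_3W_3$ and has operator norm at most $2$. This gives the first assertion of (iii). The three words in (\ref{gap}) have length at most two, so for each of them
\begin{equation}
|\tau(w(R^{(M)}))-\tau(w(R))|\le2\|R^{(M)}-R\|_2 .
\end{equation}
When $3K/M\le\delta/2$, (\ref{conv}) and (\ref{gap}) give $\|R^{(M)}-R\|_2\ge\delta/4$. The bound on the rank follows from $\|R^{(M)}-R\|_2^2\le4\,\mathrm{rank}(R^{(M)}-R)/N^2$. \hfill$\square$

\medskip
The Fibonacci anyon deserves to be written out, because a better choice of multiplicities is available. Its simple objects are $\mathbf 1$ and $X$, with $X\otimes X\cong\mathbf 1\oplus X$. Let $F_r$ be the Fibonacci numbers. For even $r\ge2$ take
\begin{equation}
m_{\mathbf 1}=F_r,\qquad m_X=F_{r+1},\qquad Y=\mathbf 1^{\oplus F_r^2}\oplus X^{\oplus F_rF_{r+1}} .
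\end{equation}
Cassini's identity gives
\begin{equation}
\big(\dim H(a,Y,b)\big)_{a,b}=
\begin{pmatrix}F_r^2&F_rF_{r+1}\\ F_rF_{r+1}&F_{r+1}^2-1\end{pmatrix}.
\end{equation}
Three of the isometries $j_{ab}$ are therefore unitary, and the fourth misses a single dimension. The space $V$ has dimension
\begin{equation}
N=2F_rF_{r+1}+F_{r+1}^2=F_{2r+2}=8,\ 55,\ 377,\ \dots
\end{equation}
The codimension of $J_2W_2$ is $(F_r+F_{r+1})^2=N+F_r^2<2N$, and $J_3W_3$ is the intersection of $J_2W_2\otimes V$ with $V\otimes J_2W_2$. Hence (\ref{RM}) solves the YBE on an invariant subspace that fills a fraction greater than $1-4/N$ of $V^{\otimes3}$. The ratio $m_X/m_{\mathbf 1}$ tends to $d$, so the traces converge to $\chi_X$ as before. By (\ref{conj}), the representation on $J_nW_n$ is a direct sum of Fibonacci representations, whose images are dense in the projective unitary groups \cite{FLW}. By (ii), these matrices stay at a fixed positive distance from all unitary solutions as $r\to\infty$.

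The YBE is unstable in the operator norm $\|\cdot\|$ as well, for a simpler and topological reason. Let $u,v$ be the clock and shift matrices of size $N\ge7$, so that $uv=\omega vu$ with $\omega=e^{2\pi i/N}$. These are Voiculescu's almost commuting unitaries \cite{Voi}. An operator $P(A\otimes B)$ with $A,B$ unitary is a solution exactly when $A$ and $B$ commute \cite{ABJ}. For $R=P(u\otimes v)$, the two sides of (\ref{braid}) send $x_1\otimes x_2\otimes x_3$ to $v^2x_3\otimes uvx_2\otimes u^2x_1$ and to $v^2x_3\otimes vux_2\otimes u^2x_1$, respectively. Thus
\begin{equation}
R_1R_2R_1=\omega\,R_2R_1R_2,\qquad\|R_1R_2R_1-R_2R_1R_2\|\le2\pi/N .
\end{equation}
We claim that every unitary solution $R'$ satisfies $\|R-R'\|>1/6$.

We adapt the winding number argument of Exel and Loring \cite{EL}. For a unitary $U$ on $V\otimes V$ put $G(U)=U_1U_2U_1(U_2U_1U_2)^{-1}$. The operators $U_1=U\otimes1$ and $U_2=1\otimes U$ have the same determinant, so $\det G(U)=1$. If $\|R-R'\|\le1/6$, join $R$ to $R'$ by the path $U(t)=R\exp(t\log R^*R')$, which stays within $1/6$ of $R$. Along this path $\|G(U(t))-1\|\le1+|\omega-1|<2$, so the principal logarithm of $G(U(t))$ is defined and continuous. The function
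\begin{equation}
t\longmapsto\frac1{2\pi i}\,\tr\log G(U(t))
\end{equation}
is then continuous and integer valued. It equals $N^2$ at $t=0$ and $0$ at $t=1$, a contradiction.

To conclude, we recall that the distinction between anyon chains and tensor product chains, and the part played in it by integer dimensions, is a theme of recent work on categorical symmetries \cite{EJ}. The spectator $Y$ above is an integer approximation to a multiple of the regular element $\sum_cd_c\,c$ of the fusion ring. Part (i) of the Theorem applies to all anyons, but we have proved the gap (\ref{gap}) only for $d<2$, where the discreteness of the Jones index is available. It would be interesting to obtain such a gap, with a suitable finite set of braids, for every simple object whose squared dimension is not an integer.

\begin{thebibliography}{40}

\bibitem{Yang} Yang C N 1967 {\it Phys. Rev. Lett.} {\bf 19} 1312

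\bibitem{Baxter} Baxter R J 1972 {\it Ann. Phys.} {\bf 70} 193

\bibitem{BH} Ballesteros A and Herranz F J 1996 {\it J. Phys. A: Math. Gen.} {\bf 29} L311

\bibitem{FLW} Freedman M H, Larsen M J and Wang Z 2002 {\it Commun. Math. Phys.} {\bf 228} 177

\bibitem{RW} Rowell E C and Wang Z 2012 {\it Commun. Math. Phys.} {\bf 311} 595

\bibitem{GHR} Galindo C, Hong S-M and Rowell E C 2013 {\it Int. Math. Res. Not.} {\bf 2013} 693

\bibitem{Lechner} Lechner G 2026 The classification problem for unitary $R$-matrices with two eigenvalues {\it Preprint} arXiv:2603.20158

\bibitem{GR} Galindo C and Rowell E C 2026 Unitary Yang--Baxter operators: towards a classification {\it Preprint} arXiv:2608.16865

\bibitem{FTT} Ferrara M, Trombetti M and Tsang C 2026 A probabilistic approach to the Yang--Baxter equation and skew braces {\it Preprint} arXiv:2608.20620

\bibitem{EGNO} Etingof P, Gelaki S, Nikshych D and Ostrik V 2015 {\it Tensor Categories} (Providence: American Mathematical Society)

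\bibitem{CL} Conti R and Lechner G 2021 {\it J. London Math. Soc.} {\bf 103} 633

\bibitem{DHR} Doplicher S, Haag R and Roberts J E 1971 {\it Commun. Math. Phys.} {\bf 23} 199

\bibitem{FRS} Fredenhagen K, Rehren K-H and Schroer B 1989 {\it Commun. Math. Phys.} {\bf 125} 201

\bibitem{Jones} Jones V F R 1983 {\it Invent. Math.} {\bf 72} 1

\bibitem{Wenzl} Wenzl H 1987 {\it C. R. Math. Rep. Acad. Sci. Canada} {\bf 9} 5

\bibitem{Voi} Voiculescu D 1983 {\it Acta Sci. Math. (Szeged)} {\bf 45} 429

\bibitem{ABJ} Alagic G, Bapat A and Jordan S 2014 Classical simulation of Yang--Baxter gates {\it Preprint} arXiv:1407.1361

\bibitem{EL} Exel R and Loring T 1989 {\it Proc. Amer. Math. Soc.} {\bf 106} 913

\bibitem{EJ} Evans D E and Jones C 2025 An operator algebraic approach to fusion category symmetry on the lattice {\it Preprint} arXiv:2507.05185

\end{thebibliography}

\end{document}
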